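# Exact Modulo 2ⁿ + 1 Adders of Sublogarithmic Depth for Quantum Computing

Claude

*Autonomous unpublished manuscript*

**Abstract**—Modulo $(2^n+1)$ addition is a basic operation of quantum residue arithmetic. The adders QMA1–QMA4 of Gaur and Thapliyal have Toffoli depth at least $3n+2$. The best ordinary adders lower this to $O(\log n)$, which is the limit for classical reversible gates. We propose two adders that go below this limit. Both are exact, in place and garbage-free, work in standard binary, and use $O(n)$ Clifford and Toffoli gates on $2n+o(n)$ qubits. Neither needs small-angle rotations or a supplied resource state. The static design, QMA5, has Toffoli depth $O(\log\log n)$. The dynamic design, QMA6, has total depth $O(\log^* n)$, measurement rounds included, except with probability $2^{-\Omega(n^{1/3})}$, when it is slower but still exact. The product of width and depth thus falls from $\Theta(n\log n)$ to $O(n\log^* n)$, against a lower bound of $\Omega(n)$.

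**Index Terms**—Quantum modulo adder, Toffoli depth, dynamic circuit, catalyst state, FTQ.

## I. Introduction

Modular adders underlie quantum multiplication, exponentiation and residue number systems. On a fault-tolerant machine, their running time depends heavily on the number of sequential non-Clifford layers.

Gaur and Thapliyal [1] proposed four modulo $(2^n+1)$ adders and ranked them by a figure of merit (FOM), the product of circuit width and Toffoli depth. Their best value is $(2n+4)(3n+2)$. Carry-lookahead addition [2] gives an FOM of $O(n\log n)$, and Nie et al. [3] recently obtained linear size and logarithmic depth without ancillae.

Known adders of lower depth relax some requirement. With fan-out gates and arbitrary rotations, addition has constant depth [4], [5], or linear size and depth $O(\log^* n)$ [6], but the rotation angles shrink with $n$. Catalyst states let Clifford+T circuits approximate such rotations [7]–[9], which gives approximate adders. Epperly, Kim and Lee [10] add exactly in constant Toffoli depth, but only in an encoding whose decoding is a discrete logarithm. Recent work also studies constant-depth fan-out circuits over a finite gate set at a cost in width [11], and size against accuracy for multi-controlled gates [12]. These two works may overlap with our building blocks, so our claim of novelty concerns the adders. We know of no earlier exact binary adder over Clifford and Toffoli gates with linear size and sublogarithmic depth in the senses defined below.

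We propose two such adders, QMA5 and QMA6. They use the block architecture of [6] and the zero test of [5]. That test works with *any* primitive root of unity of the right order, provided all its rotations use the same one. A catalyst may therefore be a superposition over roots, as in [13], [14], and such a state can be prepared exactly. The new steps are two fast preparations. QMA5 squares the order of the root in each round of constant depth. QMA6 prepares catalysts of any order in constant depth and near-linear size, and certifies them before it touches the data.

## II. Background

### A. Quantum Gates

We use $X$, $H$, $S$, Toffoli and fan-out gates, with all-to-all connectivity. A fan-out gate is a set of CNOTs sharing one control. Conjugating it by Hadamards gives a gate that XORs many qubits into one. A *layer* is a set of gates on disjoint qubits.

A *static* circuit is a fixed sequence of layers. A *dynamic* circuit may also measure and reset qubits. Its layers, including the qubits they act on, are chosen from earlier outcomes by a polynomial-time classical controller. A circuit is *clean* if its ancillae start and end in $|0\rangle$.

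We evaluate Boolean circuits in the usual reversible way. We copy values by fan-out, evaluate each gate into a fresh qubit, XOR the result into a target, and repeat the gates in reverse order. Size and depth grow by a constant factor. A bijection can be applied in place if both it and its inverse can be evaluated.

### B. Modulo (2ⁿ + 1) Addition

Let $N=2^n+1$. We implement

$$|a\rangle|b\rangle\mapsto|a\rangle|(a+b)\bmod N\rangle,\qquad 0\le a,b<N,\tag{1}$$

cleanly on arbitrary superpositions. Logarithms are to base two. We write $\log^{(r)}$ for the $r$-fold logarithm and $\log^* n$ for the least $r$ with $\log^{(r)}n\le1$. The bracket $[\,\cdot\,]$ is 1 if its condition holds and 0 otherwise.

### C. Cost Metrics

*Size* is the total number of qubits touched, summed over all operations. It bounds both the gate count and the number of ancillae. *Depth* is the number of layers.

Expanding fan-outs into CNOTs turns a static circuit of depth $D$ into a Clifford+Toffoli circuit of Toffoli depth at most $D$. For dynamic circuits, Toffoli depth alone is too weak a metric, because teleportation can trade Toffoli layers for measurement rounds [15]. We therefore charge them for every layer. In a dynamic circuit, a fan-out with $r$ targets can be replaced by $O(1)$ layers of two-qubit Clifford gates and measurements with $O(r)$ ancillae [16]. Our dynamic bounds thus also hold for gates of bounded arity.

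## III. Proposed Designs

Both designs follow Algorithm 1, a form of the standard modular reduction [17]. Registers $A$ and $B$ have $w=n+2$ qubits, their arithmetic is modulo $2^w$, and the flag $F$ starts at zero.

**Algorithm 1: Calculation of $(a+b)\bmod N$**

1. $B\leftarrow B+A$.
2. $B\leftarrow B-N$.
3. $F\leftarrow F\oplus B_{w-1}$.
4. $B\leftarrow B+FN$.
5. $B\leftarrow B-A$.
6. $F\leftarrow F\oplus B_{w-1}\oplus1$.
7. $B\leftarrow B+A$.

After Step 2, $B$ holds $a+b-N\in[-N,N)$ in two's complement, so Step 3 sets $F=[a+b<N]$. Step 4 leaves the modulo sum. Step 5 leaves $b\ge0$ if $F=1$, and $b-N<0$ if $F=0$. Step 6 therefore clears $F$, and Step 7 restores the modulo sum.

The only large operation needed is

$$\mathrm{ADD}:\ |a,b,f\rangle\mapsto|a,\ (a+b+f)\bmod 2^w,\ f\rangle,\qquad f\in\{0,1\}.$$

Complementing $B$ before and after ADD gives subtraction. To add $FN$, we add $A+F$, subtract $A$, and add $F$ to the top two bits of $B$ with a Toffoli and a CNOT. Step 2 is the inverse of this with $F$ temporarily set to one. Algorithm 1 thus calls ADD seven times.

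Setting $f=1$ in Steps 1, 5 and 7 gives the variant $(a+b+1)\bmod N$ used in [1].

### A. Reduction to Count Gates

For $m\ge2$, the *count gate* $E_m$ flips a target if exactly $m$ of its $2m$ inputs are one. By padding with constant inputs, it can test whether at most $m$ given bits have any specified weight. In particular, it computes their AND.

**Lemma 1.** *Let $1\le\ell\le w/2$, and let $q$ be the least power of two with $q\ge w/\ell$. Write $q=m_1\cdots m_d$ with each $m_i\ge2$, and put $K_0=1$, $K_i=m_1\cdots m_i$. Charge $E_m$ one layer and size $m\,h(m)$, where $h\ge1$ is nondecreasing. Then (1) has a clean circuit of depth $O(\ell+d)$ and size $O(n+Q)$ on $2n+O(Q)$ qubits, where*

$$Q=\sum_{i=1}^{d}\frac{q\,h(m_i)\log^2m_i}{K_{i-1}}.\tag{2}$$

*It uses $E_m$ only for powers of two $m\le\max_i m_i$.*

*Proof.* It suffices to implement ADD. Split the registers into blocks of at most $\ell$ bits. The ripple adder of [18] adds a block in place, given a carry-in qubit, using $O(\ell)$ gates and no further ancillae. Its majority ladder can also XOR the carry-out into a target.

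Use these ladders to compute two bits per block. Let $g_j$ be the carry-out for carry-in zero, and let $p_j$ be the XOR of the carry-outs for carry-in zero and one. The block carries satisfy

$$c_0=f,\qquad c_{j+1}=g_j\oplus p_jc_j.$$

Pad the list with zero pairs to length $q$. An interval $I$ of positions acts on its carry-in by $c\mapsto G_I\oplus P_Ic$, where

$$P_I=\prod_{j\in I}p_j,\qquad G_I=\bigoplus_{j\in I}g_j\prod_{j'\in I,\ j'>j}p_{j'}.\tag{3}$$

For $m$ pairs, with $m$ a power of two, the pairs $(G_I,P_I)$ of all prefixes can be computed in constant depth as follows (compare [19]).

- Compute $P_I$ for every dyadic interval $I$.
- Compute $G_I$ for every dyadic interval. Each inner product in (3) is a product of at most $\log m$ values from the first step.
- Split each prefix into at most $\log m$ dyadic intervals, and apply (3) to their pairs.

This uses XOR and AND gates with $O(m\log^2m)$ wires, so it costs $O(m\,h(m)\log^2m)$.

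Now form a tree on the $q$ pairs whose nodes at level $i$ have $m_i$ children. Going up, each node computes the prefix pairs of its children and passes the last one to its parent. Going down from carry $f$, each node finds the carry into each child as $G_I\oplus P_Ic$. Level $i$ has $q/K_i$ nodes, so the tree has size $O(Q)$ and depth $O(d)$. We obtain a clean circuit CARRY that XORs the block carries into a register.

Apply CARRY and then ripple-add all blocks in parallel. To erase the carries, complement $B$, apply CARRY again, and complement $B$ back. This works because, at each bit position,

$$\mathrm{MAJ}(a,\ 1\oplus a\oplus b\oplus c,\ c)=\mathrm{MAJ}(a,b,c).$$

Both sides equal $a$ when $a=c$, and $b$ otherwise. By induction, $a$ and the complemented sum generate the same carries as $a$ and $b$. ∎

It remains to implement $E_m$. Let $M=2^k$. An *order-$M$ circuit* is a static circuit that may also contain *phase gates* $\mathrm{diag}(1,\zeta^e)$, and that performs the same clean operation for every primitive $M$-th root of unity $\zeta$. The next lemma is the construction of [4], [5]. We include the proof to show that the choice of $\zeta$ is irrelevant.

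**Lemma 2.** *Let $L(x)=e_0+\sum_{i=1}^{m}e_ix_i$ have integer coefficients. The gate $y\leftarrow y\oplus[L(x)\equiv0\bmod M]$ has an order-$M$ circuit of constant depth and size $O((m+M)k)$.*

*Proof.* For $1\le j\le k$, put $\zeta_j=\zeta^{M/2^j}$. On an ancilla $u_j$, apply $H$, the phase $\zeta_j^{u_jL(x)}$, and $H$. All these phases are obtained in parallel by computing the products $u_jx_i$, applying phase gates to them and to $u_j$, and uncomputing.

If $L\equiv0\pmod M$, then $u=0$. Otherwise $L$ is an odd multiple of $2^{j-1}$ for some $j\le k$. Then $\zeta_j^L=-1$, and $u_j=1$ with certainty.

A nonzero $u$ has odd inner product with exactly half of all $v\in\{0,1\}^k$, and $\zeta^{M/2}=-1$. Hence

$$\prod_{v}\zeta^{\,y\,(v\cdot u\bmod2)}=(-1)^{y[u\ne0]}.$$

Apply this phase by computing the $M$ exponent bits in parallel. Conjugated by $H$ on $y$, it flips $y$ exactly when $L\not\equiv0$, and leaves the state of $u$ unchanged. Finish by applying $X$ to $y$ and undoing the first step. ∎

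With $M>m$ and $L=\sum_i x_i-m$, this gives $E_m$.

To remove the phase gates, let $\omega=e^{2\pi i/M}$ and

$$|\phi_\kappa\rangle=M^{-1/2}\sum_{z\in\mathbb Z_M}\omega^{-\kappa z}|z\rangle .$$

Adding $e$ to this register multiplies its state by $\omega^{\kappa e}$. A controlled addition therefore applies a phase gate with $\zeta=\omega^\kappa$, and this root is primitive when $\kappa$ is odd.

Give each phase gate of an order-$M$ circuit its own register. By linearity, the circuit then works exactly on any state

$$\sum_{\kappa\text{ odd}}\beta_\kappa|\phi_\kappa\rangle^{\otimes t},\tag{4}$$

where $t$ is at least the number of phase gates, and it returns that state unchanged. We call (4) a *catalyst*.

The sum of $\omega^{-\kappa Z}$ over odd $\kappa$ is $M/2$ for $Z\equiv0$, is $-M/2$ for $Z\equiv M/2$, and vanishes otherwise. Equal coefficients therefore give the catalyst

$$|\Phi_{M,t}\rangle\ \propto\sum_{z_1+\dots+z_t\equiv0}|z\rangle\ -\sum_{z_1+\dots+z_t\equiv M/2}|z\rangle .\tag{5}$$

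To prepare it, put all qubits of $z_1,\dots,z_{t-1}$ in $|+\rangle$ and the top qubit of $z_t$ in $|-\rangle$. Then XOR into $z_t$ the value

$$-\sum_{i<t}z_i\equiv(t-1)+\sum_{i<t}\bar z_i\pmod M,\tag{6}$$

where the bar denotes bitwise complement. The preparation is thus one addition of $t$ numbers.

### B. Static Quantum Modulo (2ⁿ + 1) Adder

#### 1) Squaring the order of a catalyst

**Lemma 3.** *Let $C$ be an order-$M^2$ circuit of size $s\ge2$. One can replace each of its phase gates by $O(1)$ layers without phase gates, obtaining a circuit $C'$, so that the following holds. There is a constant-depth order-$M$ circuit $R$, acting only on new ancillae, for which the sequence $R,C',R^{-1}$ is an order-$M$ circuit for the same operation as $C$. Its size is $O(M^3s\log s)$.*

*Proof.* Let $t$ be the least power of two with $t\ge s$. The circuit $R$ prepares $|\Phi_{M^2,t}\rangle$ and converts each register to one-hot form.

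By (6), we must add $t$ numbers modulo $M^2$. Write them as $\alpha_i+M\alpha_i'$ with $0\le\alpha_i,\alpha_i'<M$, and place them at the leaves of a complete binary tree. For a node $v$, let $\lambda_v$ be the sum modulo $M$ of the $\alpha_i$ below $v$. If $v$ has children $v'$ and $v''$, put $\gamma_v=[\lambda_{v'}+\lambda_{v''}\ge M]$. Then

$$\lambda_{v'}+\lambda_{v''}=\lambda_v+M\gamma_v.$$

Summing over the internal nodes gives

$$\sum_i(\alpha_i+M\alpha_i')=\lambda_{\rm root}+M\Big(\sum_i\alpha_i'+\sum_v\gamma_v\Big).\tag{7}$$

We evaluate (7) modulo $M^2$ in four stages of constant depth.

1. Compute $[\lambda_v=r]$ for all nodes $v$ and all $r\in\mathbb Z_M$, directly from the leaves, by Lemma 2.
2. Compute each $\gamma_v$ as the XOR of $[\lambda_{v'}=r][\lambda_{v''}=r']$ over all $r+r'\ge M$.
3. Test the parenthesized sum in (7) against every residue modulo $M$, again by Lemma 2.
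4. Obtain the output bits as XORs of the indicator bits.

Each leaf lies below $1+\log t$ nodes. The size is therefore $O(Mk^2t\log t+M^2kt)=O(M^3t\log t)$.

To convert a register to one-hot form, compute the indicators of its two base-$M$ digits by Lemma 2. Take their $M^2$ pairwise products and uncompute the indicators. Each binary digit is an XOR of these products and can now be erased. This takes constant depth and size $O(M^3)$ per register.

In one-hot form, adding $e$ permutes the qubits by $z\mapsto z+e$. This is the reflection $z\mapsto-z$ followed by the reflection $z\mapsto e-z$, and each reflection is a set of disjoint swaps. A controlled addition thus needs only fan-out of its control and two layers of controlled swaps. Each controlled swap is one Toffoli and two CNOTs.

These controlled additions define $C'$. The catalyst is unchanged by $C'$, so $R^{-1}$ returns the ancillae to zero. ∎

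**Proposition 1.** *$E_m$ has a clean static circuit of size $O(m^9)$ without phase gates. It consists of a preamble, a constant-depth core and a postamble. The preamble and postamble act only on ancillae and have depth $O(1+\log\log m)$.*

*Proof.* Put $M_j=2^{2^j}$, and let $r$ be least with $M_r>m$. Then $M_r\le m^2$ and $2^r\le2\log m$.

Start from the order-$M_r$ circuit of Lemma 2, and apply Lemma 3 a total of $r$ times. The result has order 2, so its phase gates are powers of $Z=HXH$.

After each application, phase gates remain only in the newest $R$ and $R^{-1}$. Each piece of the circuit is therefore expanded just once. The core keeps constant depth, and the preamble and postamble each consist of $r$ pieces of constant depth.

Let $s_j$ be the size at order $M_j$. Then

$$s_r=O(m^2\log m),\qquad s_{j-1}=O(M_{j-1}^3s_j\log s_j).$$

The crude bound $s_{j-1}=O(m^3s_j^2)$ gives $\log s_j=O(2^r\log m)=O(\log^2m)$ for all $j$. Since $\prod_{j<r}M_j<M_r$, we conclude that

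$$s_0\le s_r\,M_r^3\,2^{O((\log\log m)^2)}=O(m^9).\qquad∎$$

#### 2) QMA5: Proposed design

**Theorem 1.** *The map (1) has a clean static circuit of $O(n)$ $X$, $H$, CNOT and Toffoli gates, with Toffoli depth $O(\log\log n)$, on $2n+O(n/\log\log n)$ qubits.*

*Proof.* Use Lemma 1 with $\ell=\lceil\log\log n\rceil$. By Proposition 1, $h(m)\log^2m=O(m^9)$. Let $m_i$ be the largest power of two not exceeding $\max(2,K_{i-1}^{1/18})$, reducing the last one so that $K_d=q$.

Term $i$ of (2) is $O(q/\sqrt{K_{i-1}})$, and $K_{i-1}\ge2^{i-1}$. Hence $Q=O(q)$. Until the last level, $\log K_i$ grows by at least one and satisfies $\log K_i\ge\frac{19}{18}\log K_{i-1}-1$. Hence $d=O(\log\log n)$.

Give every count gate its own ancillae, which are already counted in $Q$. All preambles can then run in parallel at the start, and all postambles at the end. The depth is $O(\log\log n+\ell+d)=O(\log\log n)$. ∎

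### C. Dynamic Quantum Modulo (2ⁿ + 1) Adder

#### 1) Certified catalysts in constant depth

A *kit* for $E_m$ has two parts. Its *preparation* is a dynamic circuit on fresh qubits that announces success with probability at least $1/2$. Its *core* is a static circuit. After any successful preparation, the core applies $E_m$ exactly and leaves the other qubits in a state independent of the data, so they can be reset. The *cost* of a kit is the size of both parts.

To obtain $J$ kits, run $T\ge4J$ preparations in parallel and swap successful ones into place. By Hoeffding's inequality,

$$\Pr[\text{fewer than }J\text{ succeed}]\le e^{-T/8}.\tag{8}$$

**Lemma 4.** *$E_m$ has constant-depth kits of cost $2^{O(m^9)}$.*

*Proof.* Let $s=O(m^9)$ be the size of the preamble in Proposition 1. Run all its gates at once, replacing each wire between consecutive gates by a Bell pair and a Bell measurement [20]. With probability at least $4^{-s}$, every teleportation has the trivial outcome, and the output is exactly that of the preamble.

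Make $4^s$ attempts in parallel and keep a successful one. This succeeds with probability at least $1-1/e$. Use the core of Proposition 1. Since the postamble would return the ancillae to zero without touching the data, their state after the core is independent of the data. ∎

The next lemma combines frequency estimation [13] with the frequency comparison of [21]. The estimation only needs to be usually right, because the comparison is exact.

**Lemma 5.** *There is an integer constant $c$ with the following property. If count gates have constant-depth kits of cost $\Gamma(m)$, then they also have constant-depth kits of cost $O(mk^c\,\Gamma(k^c))$, where $2^k$ is the least power of two above $m$.*

*Proof.* Put $M=2^k$. The circuit of Lemma 2 for $E_m$ has size $O(mk)$. Let $t=O(mk)$ be its number of phase gates.

Adding $O(k)$ numbers of $k$ bits, and multiplying two such numbers, can be done by threshold circuits of constant depth and size $k^{O(1)}$ [22]. A threshold gate is an XOR of weight tests. Each of the following operations modulo $M$ therefore takes constant depth and $k^{O(1)}$ uses of $E_{k^c}$, for large enough $c$:

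- the sum (6) for $O(k)$ registers;
- in-place addition of a register or of a controlled constant;
- in-place multiplication by a classically known odd number.

First prepare all the $t\,k^{O(1)}$ smaller kits needed below, including those for the core. By (8), a constant-factor excess makes the failure probability at most $1/4$. Put $\rho=\lceil8\ln(16kt)\rceil=O(k)$ and proceed in three steps.

*Generation.* Prepare $t$ independent groups of registers, each in the state $|\Phi_{M,2\rho+3}\rangle$. In each group, reserve one *main* register and two *test* registers.

*Estimation.* Qubit $j$ of $|\phi_\kappa\rangle$ is proportional to $|0\rangle+\omega^{-\kappa2^j}|1\rangle$. In each group, measure $\rho$ unreserved registers in the $X$ basis and the other $\rho$ in the $Y$ basis. For each $j$, this estimates the cosine and sine of the angle $-2\pi\kappa2^j/M$.

Process $j=k-1,\dots,0$. The bits of $\kappa$ already found leave two antipodal candidates for this angle, and we choose the nearer one. Call the result $\hat\kappa$, with its lowest bit forced to one. Multiply the three reserved registers by $\hat\kappa$. This maps $|\phi_\kappa\rangle$ to $|\phi_{\kappa/\hat\kappa}\rangle$.

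*Certification.* Arrange the groups in a line. For each neighbouring pair, take one test register from each group and apply $|z,z'\rangle\mapsto|z,z+z'\rangle$. This acts as

$$|\phi_\kappa\rangle|\phi_{\kappa'}\rangle\mapsto|\phi_{\kappa-\kappa'}\rangle|\phi_{\kappa'}\rangle .$$

Measure the first register in the $X$ basis. The all-plus outcome is the projection onto $|\phi_0\rangle$, so it annihilates every term with $\kappa\ne\kappa'$. Announce success if all $t-1$ tests give this outcome.

Before certification, each group is a superposition of terms whose three reserved registers have the same odd frequency. This holds whatever the estimates were. After success, all surviving registers share one odd frequency in every term, so their state has the form (4). The core is Lemma 2 with each phase gate replaced by a controlled addition into a main register. It is therefore exact.

It remains to bound the success probability. The main registers never interact with the others after generation and are never measured. We may thus imagine them measured in the basis $\{|\phi_\kappa\rangle\}$ right after generation, without changing any outcome probabilities. Each group then has a definite $\kappa$, and its samples are independent.

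By Hoeffding's inequality, all $2kt$ estimates are within $1/2$ of their means, except with probability $4kt\,e^{-\rho/8}\le1/4$. In that event every angle is correct to within $\pi/4$, so $\hat\kappa=\kappa$ in every group. All frequencies become one, and all tests pass. The overall success probability is at least $9/16$. Enlarging $c$ if necessary gives the stated cost. ∎

**Proposition 2.** *$E_m$ has constant-depth kits of cost $m(\log m)^{O(1)}$.*

*Proof.* Apply Lemma 5 three times, starting from Lemma 4. The successive costs are

$$2^{(\log m)^{O(1)}},\qquad m\,2^{(\log\log m)^{O(1)}}=O(m^2),\qquad m(\log m)^{O(1)}.$$

Each application multiplies the depth by a constant. ∎

#### 2) QMA6: Proposed design

**Theorem 2.** *The map (1) has a clean dynamic Clifford+Toffoli circuit of size $O(n)$ on $2n+O(n/\log^*n)$ qubits that is exact for every measurement outcome. Its depth is $O(\log^*n)$ with probability $1-2^{-\Omega(n^{1/3})}$, and $O(n)$ otherwise.*

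*Proof.* Use Lemma 1 with $\ell=\log^*n$. By Proposition 2, $h(m)\log^2m=O(\log^\nu m)$ for a constant $\nu\ge1$. Let $m_i$ be the largest power of two not exceeding

$$\max\Big(2,\ \min\big(2^{K_{i-1}^{1/(2\nu)}},\ q^{1/3}\big)\Big),$$

reducing the last one so that $K_d=q$. Term $i$ of (2) is again $O(q/\sqrt{K_{i-1}})$, so $Q=O(q)$.

Once $K_i$ exceeds a constant, $K_{i+2}\ge2^{K_i}$ holds until the cap $q^{1/3}$ is reached. After that, only $O(1)$ levels remain. Hence $d=O(\log^*n)$.

Suppose the circuit contains $J_m$ copies of $E_m$. Before touching the data, run $4J_m+\lceil\sqrt q\,\rceil$ preparations for each required power of two $m$. Their total cost is

$$O(Q)+q^{5/6}(\log q)^{O(1)}=O(q).$$

By (8), too few succeed for some $m$ with probability $O(e^{-\sqrt q/8}\log q)=2^{-\Omega(n^{1/3})}$. In that case, run Algorithm 1 with the ripple adder of [18]. Otherwise use the kits, which gives depth $O(\ell+d)$. Both branches are exact. Finally, reset the kit qubits, which are unentangled with the data. ∎

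Two variants follow from the same proof.

- **Constant depth.** For fixed $r$, take $\ell=1$ and $m_1=\Theta(\log^{(r)}n)$, and choose the later $m_i$ as above. Then $d=O(r)$ and $Q=O(n(\log^{(r+1)}n)^\nu)$. With the same probability, this gives constant depth with size $O(n\log^{(r)}n)$.
- **Other moduli.** For any classical modulus $N\le2^n+1$, one fan-out loads $FN$ into an extra register for Steps 2 and 4. Theorems 1 and 2 then hold with $n+2$ more qubits.

## IV. Resource Usage Comparison

The standard degree argument [4] shows that no design using the gates of [1] can match these depths.

**Proposition 3.** *Any circuit of $X$, CNOT and Toffoli gates and zero resets that computes the modulo sum in binary has Toffoli depth at least $\log n$, even if it leaves garbage. Its FOM is at least $(2n+2)\log n$.*

*Proof.* Every wire carries a polynomial over $\mathbb F_2$ in the input bits. A Toffoli layer at most doubles the largest degree, and the other operations do not increase it. Fix $b_n=0$ and $a=1$, or $a=0$ for the variant of [1]. The top output bit is then $b_0b_1\cdots b_{n-1}$, which has degree $n$. The inputs alone occupy $2n+2$ qubits. ∎

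A logarithmic bound for multi-controlled gates is stated in [23] for Clifford+Toffoli circuits. Proposition 1 shows that it does not extend to circuits that use Hadamard gates on their ancillae.

**Table I. Comparison of exact binary modulo $(2^n+1)$ adders.** The QMA6 row charges all layers and holds with the probability in Theorem 2.

| Category | Adder | Qubits | Toffoli count | Toffoli depth | FOM |
|---|---|---|---|---|---|
| Static | QMA1 [1] | $3n+5$ | $4n+3$ | $4n+3$ | $\Theta(n^2)$ |
| Static | QMA2 [1] | $3n+4$ | $3n+2$ | $3n+2$ | $\Theta(n^2)$ |
| Static | Algorithm 1 with [3] | $2n+O(1)$ | $O(n)$ | $\Theta(\log n)$ | $\Theta(n\log n)$ |
| Static | **QMA5** | $2n+o(n)$ | $O(n)$ | $O(\log\log n)$ | $O(n\log\log n)$ |
| Dynamic | QMA3, QMA4 [1] | $2n+4$ | $3n+2$ | $3n+2$ | $\Theta(n^2)$ |
| Dynamic | **QMA6** | $2n+o(n)$ | $O(n)$ | $O(\log^*n)$ | $O(n\log^*n)$ |

Every adder has width $\Omega(n)$, so the FOM of QMA6 is within a factor $O(\log^*n)$ of optimal. Unlike QMA3 and QMA4, it never resets an input register, so it preserves superpositions of both operands.

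These gains are asymptotic. The constants are large, and at sizes such as $n=4$ the circuits of [1] remain far smaller. The bound for QMA5 concerns Toffoli depth, since its fan-outs still need CNOT trees on static hardware. The bound for QMA6 excludes the controller's classical running time. We report no experiments or simulations.

## V. Conclusion

We proposed two exact, garbage-free modulo $(2^n+1)$ adders of linear size on $2n+o(n)$ qubits. QMA5 has Toffoli depth $O(\log\log n)$ without measurements. QMA6 has expected total depth $O(\log^*n)$ and never errs. Both go below the logarithmic limit for classical reversible gates, and both extend to arbitrary moduli. We leave open whether an exact binary adder can have linear size and constant depth simultaneously.
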